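\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Mf}{\mathfrak M_{\mathrm{full}}}
\newcommand{\Ml}{\mathfrak M_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bilinear spherical maximal function]{Bilinear spherical maximal function on nilpotent groups of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bilinear Nevo--Thangavelu maximal operator maps $L^{p_1}\times L^{p_2}$ to $L^p$, for H\"older exponents with $p_1,p_2>1$ and $p>2/3$, on every Carnot group with at least three generators. No exponent smaller than $2/3$ works for all such groups. With two generators the critical exponent is $3/4$. We also prove a linear spherical maximal theorem for $p>3/2$, which applies to the spheres of the full Lie algebra of every nilpotent Lie group of dimension at least four. Both results come with pointwise ergodic theorems. The main tools are an iterated $T^*T$ argument, o-minimality, and the one-parameter maximal ergodic theorem.
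\end{abstract}

\maketitle

\section{Introduction}

The maximal function over Euclidean spheres is bounded on $L^p(\R^d)$ exactly when $p>d/(d-1)$. This is due to Stein \cite{Stein} for $d\ge3$ and to Bourgain \cite{Bourgain} for $d=2$. Nevo and Thangavelu \cite{NeT} began the study of the corresponding averages over horizontal spheres in the Heisenberg group $\mathbb H^n$, and Ghosh and Singh \cite{GS} recently introduced their bilinear version. For linear averages with lacunary radii there is a theory on all homogeneous groups \cite{GHW}, which needs only some positive amount of smoothing. A supremum over all radii requires a definite amount, and the usual ways of computing it, through special functions or Fourier integral operators, rely on a group law of step two. Ghosh and Singh suggest extending their results to general homogeneous groups. In this article we obtain sharp maximal theorems with no restriction on the step.

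\medskip
\noindent\textit{The bilinear Nevo--Thangavelu maximal function.}
Let $G$ be a connected nilpotent Lie group with Lie algebra $\mathfrak g$. Let $V\subset\mathfrak g$ be a subspace of dimension $d\ge2$ which generates $\mathfrak g$, and fix an inner product on $V$. The main example is the first layer of a Carnot group. Let $G$ act on the right on a standard $\sigma$-finite measure space $(X,\mu)$, measurably and preserving $\mu$. The reader may keep in mind $X=G$ with Haar measure. Writing $e^y=\exp y$, we set
\begin{align*}
A_rf(x)&=\int_{S^{d-1}}f(xe^{r\omega})\,d\sigma(\omega),\\
\Sf_r(f,g)(x)&=\int_{S^{2d-1}}f(xe^{ry_1})\,g(xe^{ry_2})\,d\sigma(y_1,y_2).
\end{align*}
The spheres are the unit spheres of $V$ and $V\times V$, and $\sigma$ always denotes normalized surface measure. The maximal operators are
\[
M_Sf=\sup_{r>0}|A_rf|,\qquad \Mf(f,g)=\sup_{r>0}|\Sf_r(f,g)|.
\]
For $X=G=\mathbb H^n$ these are the operators of \cite{NeT} and \cite{GS}.

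Put $O=(0,0)$, $A=(0,1)$, $D=(1,0)$, and
\[
B=(\tfrac12,1),\ C=(1,\tfrac12)\quad\text{if }d\ge3,\qquad
B=(\tfrac12,\tfrac56),\ C=(\tfrac56,\tfrac12)\quad\text{if }d=2.
\]
Let $\mathcal P_d$ be the union of the open pentagon $OABCD$ and the segments $[O,A)$ and $[O,D)$; see Figure~\ref{fig}. Our main result is the following.

\begin{theorem}\label{full}
Let $(\frac1{p_1},\frac1{p_2})\in\mathcal P_d$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. Then
\begin{equation}\label{eq:full}
\|\Mf(f,g)\|_{L^p(X)}\le C\|f\|_{L^{p_1}(X)}\|g\|_{L^{p_2}(X)},
\end{equation}
where $C$ depends only on $p_1,p_2,d$ and the step of $G$. In particular, if $d\ge3$, then \eqref{eq:full} holds whenever $1<p_1,p_2\le\infty$ and $p>2/3$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.2]
\foreach \shift/\top/\name in {0/1/{d\ge3},1.7/0.8333/{d=2}}{
\begin{scope}[shift={(\shift,0)}]
\fill[gray!17] (0,0)--(0,1)--(0.5,\top)--(\top,0.5)--(1,0)--cycle;
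\draw[->] (0,0)--(1.2,0) node[right]{$\frac1{p_1}$};
\draw[->] (0,0)--(0,1.2) node[above]{$\frac1{p_2}$};
\draw[gray!50] (0,1)--(1,1)--(1,0);
\draw[thick] (0,1)--(0,0)--(1,0);
\draw[thick,densely dotted] (0,1)--(0.5,\top)--(\top,0.5)--(1,0);
\node[below left] at (0,0){$O$};
\node[left] at (0,1){$A$};
\node[above] at (0.5,\top){$B$};
\node[right] at (\top,0.5){$C$};
\node[below] at (1,0){$D$};
\node at (0.4,0.4){$\name$};
\end{scope}}
\end{tikzpicture}
\caption{The region $\mathcal P_d$.}\label{fig}
\end{figure}

On $\R^d$, Jeong and Lee \cite{JL} found the sharp range $p>d/(2d-1)$ by slicing the sphere, which bounds $\Mf(f,g)$ by the product of $M_Sf$ and the Hardy--Littlewood maximal function of $g$. Ghosh and Singh \cite{GS} obtained the same range on $\mathbb H^n$, with $d=2n\ge4$, and Bagchi, Garg and Rana \cite{BGR} treated other surfaces in that group. These arguments start from a linear spherical maximal theorem. Our proof does not use one. The range $p>1$ is elementary, so the content of Theorem~\ref{full} lies in $p\le1$.

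For $d=2$ the edge $BC$ corresponds to $p=3/4$. Thus for every $d$ our threshold is larger than the Euclidean one. This loss is unavoidable.

\begin{prop}\label{sharp}
Suppose that $d\ge3$ and $0<p<2/3$, or that $d=2$ and $0<p<3/4$. There is a Carnot group $G$, with first layer $V$ of dimension $d$, such that \eqref{eq:full} fails on $X=G$ for all $p_1,p_2$ with $\frac1{p_1}+\frac1{p_2}=\frac1p$. It fails even for $\Ml(f,g)=\sup_{1\le r\le2}|\Sf_r(f,g)|$.
\end{prop}

So for each $d\ge3$, the region $\mathcal P_d$ is, up to its boundary, exactly the set of pairs in $[0,1]^2$ for which \eqref{eq:full} holds on all Carnot groups with $d$ generators. In contrast with the Euclidean case, it does not grow with $d$.

We turn to the linear operator. On $\mathbb H^n$ with $n\ge2$, the sharp range $p>d/(d-1)$ for $M_S$ was found by M\"uller and Seeger \cite{MS} and by Narayanan and Thangavelu \cite{NaT}. Ryu and Seeger \cite{RyuS} extended it to all two-step groups with $d\ge3$, and Li, Song, Wang and Wang \cite{LSWW} recently settled the two-step case $d=2$. In arbitrary step we show that one central direction is enough for a maximal theorem.

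\begin{theorem}\label{linear}
Suppose that $d\ge4$ and that $V$ contains a nonzero central element of $\mathfrak g$. Then $M_S$ is bounded on $L^p(X)$ for $3/2<p\le\infty$. Conversely, for each $d\ge4$ and $p<3/2$ there is a Carnot group $G$ satisfying these hypotheses for which $M_S$ is unbounded on $L^p(G)$.
\end{theorem}

A nilpotent Lie algebra has nontrivial centre. Hence Theorem~\ref{linear} applies with $V=\mathfrak g$, and any inner product, to \emph{every} connected nilpotent Lie group of dimension at least four. It also applies to the horizontal spheres of $G'\times\R$, for every Carnot group $G'$ with at least three generators.

The original purpose of \cite{NeT} was a pointwise ergodic theorem, in the spirit of Jones's theorem for spheres in $\R^d$ \cite{Jones}. Such theorems hold throughout our ranges. When $\mu(X)=1$, let $\E$ be the conditional expectation onto the $G$-invariant functions.

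\begin{theorem}\label{ergodic}
Let $\mu(X)=1$.
\begin{enumerate}
\item[(a)] If $(\frac1{p_1},\frac1{p_2})\in\mathcal P_d$, $f\in L^{p_1}(X)$ and $g\in L^{p_2}(X)$, then $\Sf_r(f,g)\to\E f\,\E g$ almost everywhere as $r\to\infty$.
\item[(b)] Under the hypotheses of Theorem~\ref{linear}, if $f\in L^p(X)$ and $p>3/2$, then $A_rf\to\E f$ almost everywhere as $r\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide the endpoint cases. For $d=2$ we prove that the edge $BC$ is sharp, but make no such claim for $AB$ and $CD$. We also leave open whether $M_S$ is bounded for some finite $p$ on every Carnot group when $V$ contains no central vector.
\end{remark}

\noindent\textit{Key ideas in proofs.}
\begin{itemize}
\item In Section~\ref{sec:single} we show that $A_rf$ has almost half a derivative in $r$, in the $L^2$ sense, when $d\ge3$. This is a noncommutative form of the velocity averaging lemma of Golse, Lions, Perthame and Sentis \cite{GLPS}. Following Christ \cite{Christ} and Ricci and Stein \cite{RS}, we pass to high powers of a convolution operator. The kernel of each power is definable in an o-minimal structure, so its high frequency part lives near finitely many graphs. This observation is adapted from the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. Near a graph, the required estimate follows without any use of cancellation.
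\item Half a derivative just fails to control $\sup_r|A_rf|$, but it controls every finite $L^q$ norm in $r$. This suffices for $\Sf_r$, which is a convolution in the variable $r^2$; see Section~\ref{sec:full}. On $\R^d$, such $L^q$ norms were used for bilinear spherical averages by Bhojak, Choudhary, Shrivastava and Shuin \cite{BCSS}. In Section~\ref{sec:linear} a central direction supplies another half derivative. The ergodic theorems follow in Section~\ref{sec:ergodic}.
\item In Section~\ref{sec:sharp} we use moment conditions to build polynomial vector fields whose flows focus thin pieces of spheres into very small sets. The critical exponents appear as the step tends to infinity.
\end{itemize}

\subsection*{Notation}
We write $\|f\|_p$ for Lebesgue norms, $|E|$ for Lebesgue measure and $q'$ for the exponent conjugate to $q$. Constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $d$, the step, the exponents and any auxiliary parameters declared fixed. They do not depend on the functions or on the scales $\lambda$ and $\delta$.

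\section{Preliminaries}

The free nilpotent group on $V$, of the same step as $G$, maps onto $G$ by a homomorphism which is the identity on $V$. It therefore acts on $X$ with the same averages and the same invariant functions. In this section and the next two we may thus assume that $G$ is a Carnot group with first layer $V$. Its dilations $D_r$ are automorphisms with $D_re^y=e^{ry}$ for $y\in V$. In exponential coordinates the group law is polynomial and Haar measure is Lebesgue measure.

Let $\pi(g)f(x)=f(xg)$. This is a unitary representation on $L^2(X)$, and for $Y\in\mathfrak g$ we write $\pi(e^{sY})=e^{isP_Y}$ with $P_Y$ self-adjoint. For a unitary representation $\varpi$ and a finite measure $\nu$ we put $\varpi(\nu)=\int\varpi(g)\,d\nu(g)$.

\medskip
\noindent\textit{Definable sets.}
\emph{Definable} means definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. We need only the following facts. For the first three see \cite{vdDM}. The fourth is a special case of the integration theorems in \cite{CLR,CM}.
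\begin{itemize}
\item[(O1)] Semialgebraic sets are definable. So is any set described by a first order formula in terms of definable sets and functions. In particular, limits and derivatives of definable functions are definable.
\item[(O2)] If $S\subset\R^n\times\R$ is definable, the fibres $S_x\subset\R$ are unions of points and intervals, whose number is bounded independently of $x$.
\item[(O3)] For each $N$, a definable function on $\R^n$ is $C^N$ outside a closed definable null set. If $n=1$, this set is finite.
\item[(O4)] If $F(x,y)$ is bounded and semialgebraic, and vanishes for $y$ outside a fixed compact set, then $x\mapsto\int F(x,y)\,dy$ is definable.
\end{itemize}

\medskip
\noindent\textit{Iterated convolutions.}
Let $\GG=G\times\R$ and $n=\dim\GG$. For $\omega\in S^{d-1}$ consider the one-parameter subgroup
\[
\gamma_\omega(s)=(e^{s\omega},-s).
\]
Let $\nu$ be the image of $(1-|s|)_+\,ds\,d\sigma(\omega)$ under $(s,\omega)\mapsto\gamma_\omega(s)$. It is a symmetric probability measure on $\GG$. Apart from definability, the next lemma goes back to \cite{Christ,RS}.

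\begin{lemma}\label{density}
There is $m$ such that, for every $k\ge m$, the measure $\nu^{*k}$ has a bounded, compactly supported, definable density $\varphi_k$.
\end{lemma}

\begin{proof}
The vectors $(\omega,-1)$ span $V\times\R$, so they generate the Lie algebra of $\GG$. Let $J(s,\omega_1,\dots,\omega_n)$ be the Jacobian of the polynomial map
\[
s\in\R^n\longmapsto\gamma_{\omega_1}(s_1)\cdots\gamma_{\omega_n}(s_n).
\]
By the usual construction in Chow's theorem, $J$ is not identically zero. It is real analytic on the connected manifold $\R^n\times(S^{d-1})^n$. Hence, for some $c>0$, the part of $[-1,1]^n\times(S^{d-1})^n$ where $|J|\le\eta$ has measure $O(\eta^c)$. For fixed $\omega_1,\dots,\omega_n$, B\'ezout's theorem shows that each point has $O(1)$ preimages with $J\ne0$. Changing variables, we get
\[
\nu^{*n}(E)\lesssim\eta^c+\eta^{-1}|E|\qquad(\eta>0).
\]
Thus $\nu^{*n}(E)\lesssim|E|^{c/(1+c)}$, and $\nu^{*n}$ has a compactly supported density in $L^q$ for some $q>1$. By Young's inequality, all sufficiently high convolution powers of $\nu$ have bounded densities.

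Write $\omega=y/|y|$, with $y$ uniformly distributed in the unit ball of $V$. Then (O4) shows that the $\nu^{*k}$-measure of a Euclidean ball $B(z,\eta)$ is a definable function of $(z,\eta)$. Let $\varphi_k(z)$ be the limit of $\nu^{*k}(B(z,\eta))/|B(z,\eta)|$ as $\eta\to0$ where it exists, and zero elsewhere. This is a density for $\nu^{*k}$, and it is definable by (O1).
\end{proof}

\noindent\textit{Birkhoff averages.}
By the maximal ergodic theorem for flows, the operators
\[
M_Yf(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(xe^{sY})|\,ds
\]
are bounded on $L^p(X)$ for $p>1$, uniformly in $Y$. For $1\le q<\infty$ define
\[
\Lambda_qf(x)=\sup_{r>0}\Big(\frac1r\int_0^r|A_sf(x)|^q\,ds\Big)^{1/q}.
\]
Since $\Lambda_1f\le\int M_\omega f\,d\sigma(\omega)$, we have, as in \cite{NeT,GS},
\begin{equation}\label{hopf}
\|\Lambda_1f\|_p\lesssim\|f\|_p,\qquad 1<p\le\infty.
\end{equation}
When $\mu(X)=1$, let $\E_Y$ be the conditional expectation onto the functions invariant under the flow $e^{sY}$.

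\begin{lemma}\label{birkhoff}
Let $\mu(X)=1$. Then $\int\E_\omega\,d\sigma(\omega)=\E$. For bounded $f$, the averages $\frac1r\int_0^rA_sf\,ds$ tend to $\E f$ almost everywhere as $r\to\infty$.
\end{lemma}

\begin{proof}
Put $\mathcal E=\int\E_\omega\,d\sigma(\omega)$. Let $\bar\nu$ be the projection of $\nu$ to $G$, and $\bar\nu_r$ its image under $D_r$. By the spectral theorem for each $P_\omega$, we have $\pi(\bar\nu_r)\to\mathcal E$ strongly as $r\to\infty$. The measure $\bar\nu^{*m}$ has a density $\varphi$, so for $g\in G$,
\[
\|(\pi(g)-I)\pi(\bar\nu_r)^m\|\le\|\varphi((D_{1/r}g)^{-1}\,\cdot\,)-\varphi\|_{L^1(G)}\longrightarrow0.
\]
Hence the range of $\mathcal E^m$ consists of invariant functions. As $\mathcal E^m$ is self-adjoint and fixes these functions, $\mathcal E^m=\E$. Since $\mathcal E\ge0$, it follows that $\mathcal E=\E$. The second assertion follows from Birkhoff's theorem for each $\omega$, Fubini's theorem and dominated convergence.
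\end{proof}

\noindent\textit{Transference.}
We shall use Calder\'on's principle \cite{Calderon} in the following form.

\begin{lemma}\label{transfer}
Let $\frac1p=\frac1{p_1}+\frac1{p_2}>0$. An $L^{p_1}\times L^{p_2}\to L^p$ bound for $\Ml$ on a Carnot group $G$ implies the same bound on every $X$. The same is true of $L^p$ bounds for $M_S$.
\end{lemma}

\begin{proof}
Let $B_R$ be the Carnot--Carath\'eodory ball of radius $R$ about the identity, and put $f_{i,x}(h)=f_i(xh)\mathbf 1_{B_{R+2}}(h)$. Then $\Ml(f_1,f_2)(xh)=\Ml(f_{1,x},f_{2,x})(h)$ for $h\in B_R$. Integration in $h$ and $x$, followed by H\"older's inequality with exponents $p_1/p$ and $p_2/p$, gives
\[
|B_R|\,\|\Ml(f_1,f_2)\|_p^p\le C^p|B_{R+2}|\,\|f_1\|_{p_1}^p\|f_2\|_{p_2}^p.
\]
Let $R\to\infty$. For $M_S$, argue in the same way with the radii restricted to $r\le r_0$, and then let $r_0\to\infty$.
\end{proof}

\section{Single scale estimates}\label{sec:single}

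From now on we put
\[
\kappa=1\quad\text{if }d\ge3,\qquad \kappa=\tfrac12\quad\text{if }d=2.
\]
The aim of this section is the following estimate. We first work at unit scale, and sum over scales at the end.

\begin{prop}\label{smoothing}
Let $0<\beta<\kappa/2$. For $f\in L^2(X)$ and $|h|\le1$,
\[
\int_0^\infty\|A_{e^hr}f-A_rf\|_2^2\,\frac{dr}r\lesssim|h|^{2\beta}\|f\|_2^2.
\]
\end{prop}

The curvature of the sphere enters through the bound
\begin{equation}\label{slab}
\sigma\{\omega:|1+\omega\cdot\xi|\le\eta\}\lesssim\eta^\kappa\qquad(\xi\in V,\ \eta>0).
\end{equation}
Indeed, if $\eta\le1/2$ and the set is nonempty, then $|\xi|\ge1/2$. So $\omega\cdot\xi/|\xi|$ lies in an interval of length at most $4\eta$, and this coordinate has density $c(1-t^2)^{(d-3)/2}$.

On $L^2(\GG)$ consider the self-adjoint operators
\[
Q_\omega F(z)=\int_{-1/2}^{1/2}F(z\gamma_\omega(s))\,ds,\qquad
TF=\int Q_\omega^2F\,d\sigma(\omega)=F*\nu.
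\]
We have $0\le T\le I$ and $\langle TF,F\rangle=\int\|Q_\omega F\|_2^2\,d\sigma(\omega)$. We begin by testing $T$ on functions supported near a graph.

\begin{lemma}\label{graph}
Let $u:G\to\R$ be definable and $0<\delta<1/2$. If $F\in L^2(\GG)$ vanishes outside $\{(x,t):|t-u(x)|\le\delta\}$, then
\[
\langle TF,F\rangle\le C_u\,\delta^\kappa\log^2(1/\delta)\,\|F\|_2^2.
\]
\end{lemma}

\begin{proof}
Fix $z=(x,t)$ and $\omega$, and put $\phi(s)=s+u(xe^{s\omega})$. Then $F(z\gamma_\omega(s))=0$ unless $|\phi(s)-t|\le\delta$. Consider those $s\in(-\frac12,\frac12)$ having a neighbourhood on which $|\phi-t|\le\delta$, the function $\phi$ is $C^2$, and $\operatorname{sgn}\phi''\in\{-1,0,1\}$ is constant. This condition is definable in $(s,z,\omega,\delta)$. By (O2) and (O3), the set $\{|s|<\frac12:|\phi(s)-t|\le\delta\}$ is therefore, apart from finitely many points, a union of at most $C_u$ disjoint open intervals $J$ on which $\phi'$ is monotone.

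For $s\in J$ let $\ell(s)=\dist(s,\partial J)$. On one side of $s$ in $J$, the derivative $\phi'$ keeps its sign and has modulus at least $|\phi'(s)|$. Since $\phi$ varies by at most $2\delta$ on $J$,
\[
\ell(s)\le\min\{1,2\delta/|\phi'(s)|\}.
\]
By (O3), $u$ is differentiable almost everywhere. Hence, for almost every $(x,s)$, we have $\phi'(s)=1+\omega\cdot\nabla u(xe^{s\omega})$, where $\nabla u\in V$ is the left-invariant horizontal gradient. Put
\[
W_\omega(x,t)=\delta+\min\Big\{1,\frac{2\delta}{|1+\omega\cdot\nabla u(x)|}\Big\}.
\]
We have $\int_J(\delta+\ell(s))^{-1}ds\lesssim\log(1/\delta)$. The Cauchy--Schwarz inequality thus gives, for almost every $z$,
\[
|Q_\omega F(z)|^2\le C_u\log(1/\delta)\int_{-1/2}^{1/2}(W_\omega|F|^2)(z\gamma_\omega(s))\,ds.
\]
Integrating in $z$ and using the invariance of Haar measure, we obtain
\[
\|Q_\omega F\|_2^2\le C_u\log(1/\delta)\int_\GG W_\omega|F|^2.
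\]
Finally, \eqref{slab} gives $\int W_\omega(z)\,d\sigma(\omega)\lesssim\delta^\kappa\log(1/\delta)$, uniformly in $z$.
\end{proof}

The next lemma will show that the high frequency part of a definable function is concentrated near finitely many graphs.

\begin{lemma}\label{tame}
Let $\varphi:\GG\to\R$ be bounded and definable, and let $N\ge1$. There are definable functions $u_1,\dots,u_K:G\to\R$ such that each $\varphi(x,\cdot)$ is $C^N$ away from the points $u_j(x)$, and
\[
|\partial_t^N\varphi(x,t)|\le C_N\sup|\varphi|\,\Big(\min_j|t-u_j(x)|\Big)^{-N}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of $(x,t)$ for which $t$ has no neighbourhood on which $\varphi(x,\cdot)$ is $C^{N+1}$ with $\operatorname{sgn}\partial_t^{N+1}\varphi$ constant. This set is definable. By (O2) and (O3) its fibres are finite, with at most $K$ points for some $K\ge1$. Let $u_j(x)$ be the $j$th smallest point of $S_x$, or zero if there is no such point.

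Let $L=\min_j|t-u_j(x)|>0$. The function $\partial_t^N\varphi(x,\cdot)$ is monotone on $(t-L,t+L)$. On one half of this interval it therefore keeps its sign and has modulus at least $|\partial_t^N\varphi(x,t)|$. An $N$th difference of $\varphi(x,\cdot)$ with step $L/(2N)$, taken in that half, gives
\[
(L/2N)^N|\partial_t^N\varphi(x,t)|\le2^N\sup|\varphi|.\qedhere
\]
\end{proof}

We now pass from these special functions to the operator norm.

\begin{prop}\label{norm}
Let $\varpi$ be a unitary representation of $\GG$. For $\lambda\ge1$, let $\Pi_\lambda$ be the spectral projection of the central subgroup $\{e\}\times\R$ onto the frequencies $\lambda/2\le|\tau|\le4\lambda$. For every $\beta<\kappa/2$,
\[
\|\varpi(\nu)\Pi_\lambda\|\lesssim\lambda^{-2\beta},
\]
with a constant independent of $\varpi$.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1)$ and an integer $k\ge1$, and then an integer $N$ with $\eps N\ge k+1$. We may assume that $\lambda$ is so large that $\delta:=\lambda^{\eps-1}<1/2$.

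Let $\theta\ge0$ be a nonzero even smooth function supported in $[-\frac14,\frac14]$. Then $\widehat\theta>0$ on $[-4,4]$. Put $\psi_\lambda(t)=\lambda\theta^{(N)}(\lambda t)$, regarded as a measure on the central subgroup. Its Fourier transform satisfies
\begin{equation}\label{elliptic}
|\widehat{\psi_\lambda}(\tau)|\gtrsim1\qquad\text{for }\lambda/2\le|\tau|\le4\lambda.
\end{equation}
With the notation of Lemma~\ref{density}, let
\[
H_0=\varphi_m*\psi_\lambda,\qquad H=T^kH_0=\varphi_{m+k}*\psi_\lambda.
\]
Both functions are supported in a compact set independent of $\lambda$, and $\|H_0\|_2\lesssim1$.

Apply Lemma~\ref{tame} to $\varphi_{m+k}$. The resulting functions $u_j$ do not depend on $\lambda$. If $\min_j|t-u_j(x)|>\delta$, then $N$ integrations by parts give
\[
|H(x,t)|\lesssim(\lambda\delta)^{-N}\le\lambda^{-k-1}.
\]
Thus $H$ is a sum of $K$ disjointly supported pieces to which Lemma~\ref{graph} applies, and a remainder of $L^2$ norm $O(\lambda^{-k-1})$. Since $F\mapsto\langle TF,F\rangle^{1/2}$ is a seminorm dominated by $\|F\|_2$, it follows that
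\begin{equation}\label{test}
\langle TH,H\rangle\le b\|H\|_2^2+C\lambda^{-2k-2},\qquad b:=C\delta^\kappa\log^2(1/\delta).
\end{equation}
We take $C$ large enough that $b\ge\lambda^{-1}$.

For $y\ge0$ we have $y^{2k}\le(2b)^{2k}+y^{2k+1}/(2b)$. The spectral theorem for $T$, applied to $H_0$, and \eqref{test} give
\[
\|H\|_2^2\le(2b)^{2k}\|H_0\|_2^2+\frac{\langle TH,H\rangle}{2b}
\le C'b^{2k}+\frac12\|H\|_2^2.
\]
Therefore $\|H\|_1\lesssim\|H\|_2\lesssim b^k$.

The operator $\varpi(\nu)$ is self-adjoint and commutes with $\Pi_\lambda$. By \eqref{elliptic},
\[
\|\varpi(\nu)\Pi_\lambda\|^{m+k}=\|\varpi(\nu)^{m+k}\Pi_\lambda\|
\lesssim\|\varpi(\nu)^{m+k}\varpi(\psi_\lambda)\|\le\|H\|_1\lesssim b^k.
\]
Hence $\|\varpi(\nu)\Pi_\lambda\|\lesssim\lambda^{-\kappa(1-\eps)k/(m+k)}\log^2\lambda$. The integer $m$ does not depend on $\eps$ or $k$, so we can choose these with $\kappa(1-\eps)k/(m+k)>2\beta$.
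\end{proof}

\begin{proof}[Proof of Proposition~\ref{smoothing}]
Let $\lambda\ge1$, and let $(f_\omega)$ be a measurable family in $L^2(X)$ with $f_\omega=\mathbf 1_{[\lambda,2\lambda)}(|P_\omega|)f_\omega$. We claim that
\begin{equation}\label{velocity}
\int_0^6\Big\|\int e^{itP_\omega}f_\omega\,d\sigma(\omega)\Big\|_2^2\,dt
\lesssim\lambda^{-2\beta}\int\|f_\omega\|_2^2\,d\sigma(\omega).
\end{equation}
Let $\GG$ act on $L^2(\R;L^2(X))$ by $\varpi(g,s)F(t)=\pi(g)F(t+s)$. Put $\mathcal Q_\omega=\int_{-1/2}^{1/2}\varpi(\gamma_\omega(s))\,ds$, so that $\varpi(\nu)=\int\mathcal Q_\omega^2\,d\sigma(\omega)$. Choose a nonzero Schwartz function $\chi\ge0$ with Fourier support in $[-\frac12,\frac12]$, and set
\[
F_\omega(t)=\chi(t)e^{itP_\omega}f_\omega.
\]
Then $\Pi_\lambda F_\omega=F_\omega$ and
\[
\mathcal Q_\omega F_\omega(t)=\zeta(t)e^{itP_\omega}f_\omega,\qquad
\zeta(t)=\int_{-1/2}^{1/2}\chi(t-s)\,ds.
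\]
The zeros of $\chi$ are isolated, so $\zeta>0$ everywhere. For any unit vector $U$, the Cauchy--Schwarz inequality gives
\[
\Big|\int\langle\mathcal Q_\omega F_\omega,U\rangle\,d\sigma\Big|^2
=\Big|\int\langle F_\omega,\mathcal Q_\omega\Pi_\lambda U\rangle\,d\sigma\Big|^2
\le\|\varpi(\nu)\Pi_\lambda\|\int\|F_\omega\|^2\,d\sigma.
\]
Proposition~\ref{norm} now yields \eqref{velocity}.

For $j\in\Z$ and $\lambda\in2^\Z$, define
\begin{gather*}
f_\omega^{j,\lambda}=\mathbf 1_{[\lambda,2\lambda)}(2^j|P_\omega|)f,\qquad
c_{j,\lambda}^2=\int\|f_\omega^{j,\lambda}\|_2^2\,d\sigma(\omega),\\
a_{j,\lambda}(t)=\int e^{i2^jtP_\omega}f_\omega^{j,\lambda}\,d\sigma(\omega).
\end{gather*}
For each $\lambda$ we have $\sum_jc_{j,\lambda}^2\le\|f\|_2^2$. Moreover, $A_{2^jt}f-\sum_\lambda a_{j,\lambda}(t)$ is independent of $t$. With norms taken in $L^2([0,6];L^2(X))$,
\[
\|a_{j,\lambda}\|+\lambda^{-1}\|a_{j,\lambda}'\|\lesssim(1+\lambda)^{-\beta}c_{j,\lambda}.
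\]
For $\lambda<1$ this is Minkowski's inequality. For $\lambda\ge1$ it is \eqref{velocity} for the representation $\pi\circ D_{2^j}$, applied to $f_\omega^{j,\lambda}$ and to $2^jP_\omega f_\omega^{j,\lambda}$. Consequently,
\[
\Big(\int_1^2\|a_{j,\lambda}(e^ht)-a_{j,\lambda}(t)\|_2^2\,dt\Big)^{1/2}
\lesssim\min\{1,|h|\lambda\}(1+\lambda)^{-\beta}c_{j,\lambda}.
\]
Take the $\ell^2$ norm in $j$, and then sum in $\lambda$. This proves the proposition, because $\sum_\lambda\min\{1,|h|\lambda\}(1+\lambda)^{-\beta}\lesssim|h|^\beta$.
\end{proof}

\section{Full maximal function}\label{sec:full}

For $0\le a\le1$ let
\[
\Theta(a)=\max\{(1-\kappa)a,\ (1+\kappa)a-\kappa\}.
\]
The graph of $\Theta$ is the broken line through $(0,0)$, $(\frac12,\frac{1-\kappa}2)$ and $(1,1)$. Comparing the defining linear inequalities, we see that
\begin{equation}\label{region}
\mathcal P_d=\{(a_1,a_2)\in[0,1]^2:\Theta(a_1)+\Theta(a_2)<1\}.
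\end{equation}

\begin{prop}\label{mixed}
Let $1<p\le\infty$ and $1\le q<\infty$, with $\frac1q>\Theta(\frac1p)$. Then $\|\Lambda_qf\|_p\lesssim\|f\|_p$.
\end{prop}

\begin{proof}
First let $p=2$. Choose $0<\alpha<\kappa/2$ with $\frac1q\ge\frac12-\alpha$, and define
\begin{equation}\label{gfunction}
\mathcal Gf(x)^2=\int_0^1\int_0^\infty|A_{e^hr}f(x)-A_rf(x)|^2\,\frac{dr}r\,\frac{dh}{h^{1+2\alpha}}.
\end{equation}
Proposition~\ref{smoothing}, with $\alpha<\beta<\kappa/2$, gives $\|\mathcal Gf\|_2\lesssim\|f\|_2$. Fix $x$ and let $a(u)=A_{e^u}f(x)$. On any interval $I$ of length one, the fractional Sobolev inequality gives
\begin{align*}
\|a\|_{L^q(I)}
&\lesssim\|a\|_{L^1(I)}+\Big(\iint_{I\times I}\frac{|a(u)-a(v)|^2}{|u-v|^{1+2\alpha}}\,du\,dv\Big)^{1/2}\\
&\lesssim\Lambda_1f(x)+\mathcal Gf(x).
\end{align*}
With $I_i=[\log r-i-1,\log r-i]$, we have
\[
\frac1r\int_0^r|A_sf(x)|^q\,ds\le\sum_{i\ge0}e^{-i}\|a\|_{L^q(I_i)}^q.
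\]
Thus $\Lambda_qf\lesssim\Lambda_1f+\mathcal Gf$, and the case $p=2$ follows from \eqref{hopf}.

Let $\mathcal K$ be the set of $(\frac1p,\frac1q)$ for which $\Lambda_q$ is bounded on $L^p$. This set is convex. Indeed, suppose that $(\frac1p,\frac1q)=(1-\vartheta)(\frac1{p_0},\frac1{q_0})+\vartheta(\frac1{p_1},\frac1{q_1})$ with $p<\infty$. Put $f_i=|f|^{p/p_i}$, interpreted as $1$ if $p_i=\infty$. H\"older's inequality in $\omega$ and in $s$ gives
\[
\Lambda_qf\le(\Lambda_{q_0}f_0)^{1-\vartheta}(\Lambda_{q_1}f_1)^\vartheta,
\]
and H\"older's inequality in $x$ then gives the $L^p$ bound.

The set $\mathcal K$ contains $(\frac12,b)$ for $\Theta(\frac12)<b\le1$, as just shown. It contains $(a,1)$ for $0\le a<1$ by \eqref{hopf}, and it trivially contains $(0,b)$ for $0<b\le1$. The convex hull of these points is the asserted range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
Slicing $S^{2d-1}$ according to $t=|y_1|^2$, as in \cite{JL,GS}, we have
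\begin{equation}\label{slice}
\Sf_r(f,g)=c_d\int_0^1\big(t(1-t)\big)^{\frac d2-1}A_{r\sqrt t}f\;A_{r\sqrt{1-t}}\,g\,dt.
\end{equation}
The weight is bounded, since $d\ge2$. By \eqref{region} there is $1<q<\infty$ with $\frac1q>\Theta(\frac1{p_1})$ and $\frac1{q'}>\Theta(\frac1{p_2})$. Moreover,
\begin{equation}\label{change}
\int_0^1|A_{r\sqrt t}f|^q\,dt=\frac2{r^2}\int_0^r|A_sf|^q\,s\,ds\le\frac2r\int_0^r|A_sf|^q\,ds.
\end{equation}
H\"older's inequality in \eqref{slice} therefore gives
\[
\Mf(f,g)\lesssim\Lambda_q|f|\cdot\Lambda_{q'}|g|.
\]
Wherever both factors are finite, $\Sf_r(f,g)$ converges absolutely for all $r$. It is also continuous in $r$ there, since dilations act continuously on $L^q$ and $L^{q'}$. So the supremum is measurable. H\"older's inequality on $X$ and Proposition~\ref{mixed} complete the proof.
\end{proof}

\section{Linear maximal function}\label{sec:linear}

We now prove the positive part of Theorem~\ref{linear}. Let $Z\in V$ be a central unit vector and let $V'$ be its orthogonal complement, so that $\dim V'=d-1\ge3$. We may replace $G$ by $G'\times\R$, where $G'$ is a free nilpotent group on $V'$ and $\R$ acts by the flow $e^{sZ}$. Write $A'_r$ and $\Lambda'_1$ for the operators associated with $(G',V')$.

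For a function $a(\rho,x)$ on $(0,\infty)\times X$ put
\[
R_ra(x)=c\int_{-1}^1(1-s^2)^{\frac{d-3}2}\,a\big(r\sqrt{1-s^2},\,xe^{rsZ}\big)\,ds,
\]
where $c$ is chosen so that $R_r1=1$. If $a(\rho,x)=A'_\rho f(x)$, then $R_ra=A_rf$. The next lemma says that almost no regularity of $a$ is needed to control the supremum in $r$.

\begin{lemma}\label{semicircle}
Let $0<\eps<1/2$ and $\lambda\ge1$. If $a$ is $C^1$ in $\rho$, then
\[
\Big\|\operatorname*{ess\,sup}_{r>0}|R_ra|\Big\|_2^2\lesssim\lambda^{2\eps}\int_0^\infty\Big(\|a(\rho)\|_2^2+\lambda^{-2}\|\rho\,\partial_\rho a(\rho)\|_2^2\Big)\frac{d\rho}\rho.
\]
\end{lemma}

\begin{proof}
Use a smooth dyadic partition of unity to write $a=\sum_ia^i$, with $a^i$ supported where $2^{i-1}\le\rho\le2^{i+1}$. Let $\alpha_i^2$ be the integral in the statement restricted to this interval.

Suppose first that $1\le r\le2$, so that only $i\le1$ contribute. The substitutions $u=r^2$ and $v=u(1-s^2)$ give
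\[
e^{-u}u^{\frac{d-2}2}R_{\sqrt u}\,a^i=c\int_\R K(u-v)\,w_i(v)\,dv,
\]
where $K$ and $w_i$ vanish for $v\le0$, and for $v>0$,
\[
K(v)=e^{-v}v^{-1/2}\cos(\sqrt v\,P_Z),\qquad w_i(v)=e^{-v}v^{\frac{d-3}2}a^i(\sqrt v).
\]
The Fourier transform of $K$ is a Gaussian integral:
\[
\widehat K(\tau)=\int_\R e^{-(1+i\tau)s^2}e^{isP_Z}\,ds
=\sqrt{\frac\pi{1+i\tau}}\,\exp\Big(-\frac{P_Z^2}{4(1+i\tau)}\Big).
\]
Its operator norm is $O((1+|\tau|)^{-1/2})$. Thus convolution with $K$ maps $H^\eps(\R;L^2(X))$ to $H^{\frac12+\eps}(\R;L^2(X))$. Since $v\simeq4^i$ on the support of $w_i$,
\[
\|w_i\|_{L^2}\lesssim2^{i(d-2)}\alpha_i,\qquad \|w_i\|_{H^1}\lesssim\lambda\,2^{i(d-4)}\alpha_i.
\]
Hence $\|w_i\|_{H^\eps}\lesssim\lambda^\eps2^{i(d-2-2\eps)}\alpha_i\lesssim\lambda^\eps2^i\alpha_i$. The Sobolev embedding in $u$, applied for each $x$, now gives the case $j=0$ of
\[
\Big\|\operatorname*{ess\,sup}_{2^j\le r\le2^{j+1}}|R_ra|\Big\|_2\lesssim\lambda^\eps\sum_{i\le j+1}2^{i-j}\alpha_i.
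\]
The general case follows on replacing $Z$ by $2^jZ$ and $a(\rho)$ by $a(2^j\rho)$. Young's inequality on $\Z$ then yields
\begin{equation}\label{squaresum}
\sum_{j\in\Z}\Big\|\operatorname*{ess\,sup}_{2^j\le r\le2^{j+1}}|R_ra|\Big\|_2^2\lesssim\lambda^{2\eps}\sum_i\alpha_i^2,
\end{equation}
which implies the lemma.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{linear}]
Fix a nonnegative $\phi\in C_c^\infty(-1,1)$ with integral one. Define
\[
a_\ell(\rho,x)=\int2^\ell\phi(2^\ell h)\,A'_{e^h\rho}f(x)\,dh,\qquad
b_0=a_0,\quad b_\ell=a_\ell-a_{\ell-1}\quad(\ell\ge1),
\]
and put $M_\ell f=\sup_{r>0}|R_rb_\ell|$. We have $|b_\ell(\rho,x)|\lesssim2^\ell\Lambda_1'f(x)$, so $M_\ell f\lesssim2^\ell M_Z\Lambda'_1f$. Therefore
\begin{equation}\label{near1}
\|M_\ell f\|_p\lesssim2^\ell\|f\|_p,\qquad 1<p\le\infty.
\end{equation}
The same domination, with $rs$ as the variable of integration, shows that $R_rb_\ell(x)$ is continuous in $r$ for almost every $x$.

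For $\ell\ge1$, both $b_\ell$ and $2^{-\ell}\rho\,\partial_\rho b_\ell$ are integrals of $A'_{e^h\rho}f$ against kernels in $h$ which have mean zero, have $L^1$ norm $O(1)$, and are supported in $|h|\le2^{1-\ell}$. Proposition~\ref{smoothing} for $V'$ gives, for every $0<\beta<1/2$,
\begin{equation}\label{bell}
\int_0^\infty\Big(\|b_\ell(\rho)\|_2^2+2^{-2\ell}\|\rho\,\partial_\rho b_\ell(\rho)\|_2^2\Big)\frac{d\rho}\rho\lesssim2^{-2\beta\ell}\|f\|_2^2.
\end{equation}
By Lemma~\ref{semicircle} with $\lambda=2^\ell$, we get $\|M_\ell f\|_2\lesssim2^{(\eps-\beta)\ell}\|f\|_2$. Interpolating with \eqref{near1} for exponents close to $1$, we obtain, for every $\eps>0$,
\[
\|M_\ell f\|_p\lesssim2^{(\frac3p-2+\eps)\ell}\|f\|_p,\qquad1<p\le2.
\]
This is summable in $\ell$ if $p>3/2$ and $\eps$ is small.

If $f$ is bounded and continuous along the orbits, then $A_rf=\sum_\ell R_rb_\ell$ pointwise. So $\|M_Sf\|_p\lesssim\|f\|_p$ for such $f$ and $3/2<p\le2$. The inequality $M_Sf\le(M_S|f|^{p/2})^{2/p}$ extends this to $2<p<\infty$.

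It remains to pass to general functions. On $X=G$, monotone convergence extends the bound from $C_c(G)$ to nonnegative lower semicontinuous functions. Given a Borel function $f\in L^p(G)$, choose $f_j\in C_c(G)$ and lower semicontinuous $g_j\ge|f-f_j|$ with $\|g_j\|_p\le2^{-j}$. Then $M_Sg_j\to0$ almost everywhere. Hence, for almost every $x$, the average $A_rf(x)$ exists for all $r$ and is continuous in $r$, and the bound holds for $f$. For general $X$, the same existence and continuity follow by applying this locally to $g\mapsto f(xg)$ and using Fubini's theorem. Lemma~\ref{transfer} gives the bound. In particular, changing $f$ on a null set does not affect $M_Sf$ almost everywhere, which settles $p=\infty$.
\end{proof}

\section{Pointwise ergodic theorems}\label{sec:ergodic}

\begin{proof}[Proof of Theorem~\ref{ergodic}(a)]
We claim that, if $p$ and $q$ are as in Proposition~\ref{mixed} and $f\in L^p(X)$, then
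\begin{equation}\label{strong}
\lim_{r\to\infty}\frac1r\int_0^r|A_sf-\E f|^q\,ds=0\quad\text{almost everywhere.}
\end{equation}
By that proposition and density, it suffices to treat bounded $f$ with $\E f=0$.

Fix $x$ at which $\mathcal Gf(x)<\infty$ and the conclusion of Lemma~\ref{birkhoff} holds. Let $a(u)=A_{e^u}f(x)$ and $I=[v,v+1]$. As $v\to\infty$, the mean of $a$ over $I$ with weight $e^u$ tends to zero, by Lemma~\ref{birkhoff}. The square of the $L^2(I)$ distance from $a$ to this mean is bounded by a multiple of a tail of the convergent integral \eqref{gfunction}. Hence $\|a\|_{L^2(I)}\to0$. Since $a$ is bounded, $\|a\|_{L^q(I)}\to0$ for every finite $q$, and \eqref{strong} follows.

Now choose $q$ as in the proof of Theorem~\ref{full}. By \eqref{strong} and \eqref{change}, for almost every $x$ the function $t\mapsto A_{r\sqrt t}f(x)$ tends to the constant $\E f(x)$ in $L^q(0,1)$. Likewise $t\mapsto A_{r\sqrt{1-t}}\,g(x)$ tends to $\E g(x)$ in $L^{q'}(0,1)$. We can therefore pass to the limit in \eqref{slice}.
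\end{proof}

\begin{proof}[Proof of Theorem~\ref{ergodic}(b)]
We may assume that $p<\infty$. Bounded functions which are continuous along the orbits are dense in $L^p(X)$, as one sees by convolving on $G$. By Theorem~\ref{linear} it suffices to treat such a function $f$.

We use the notation of Section~\ref{sec:linear}. By \eqref{squaresum} and \eqref{bell}, for each $\ell\ge1$ we have $R_rb_\ell\to0$ almost everywhere as $r\to\infty$. Since $\sum_\ell M_\ell f<\infty$ almost everywhere, it follows that $A_rf-R_rb_0\to0$ almost everywhere.

By its definition,
\[
R_rb_0(x)=\int_{S^{d-2}}\iint_{\R^2}\Phi(\rho,s)\,f\big(xe^{r(\rho\omega+sZ)}\big)\,d\rho\,ds\,d\sigma(\omega),
\]
where $S^{d-2}\subset V'$ and $\Phi$ is a fixed probability density on $\R^2$. For each $\omega$, the flows of $\omega$ and $Z$ define an action of $\R^2$. The inner integral tends almost everywhere to $\E_Z\E_\omega f$. Indeed, for normalized indicators of rectangles with a vertex at the origin this is Wiener's ergodic theorem \cite{Wiener}. Such indicators span a dense subspace of $L^1(\R^2)$, and $f$ is bounded.

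Integrate in $\omega$ and apply Lemma~\ref{birkhoff} to $G'$. We get $R_rb_0\to\E_Z\E'f$ almost everywhere, where $\E'$ is the conditional expectation for $G'$. The projections $\E_Z$ and $\E'$ commute, so their product is $\E$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

By Lemma~\ref{transfer}, it suffices to find actions for which the inequalities fail. We use polynomial vector fields $X_1,\dots,X_d$ on Euclidean space which are \emph{triangular}: the coefficient of each coordinate derivative depends only on the preceding coordinates. Their flows are polynomial and preserve Lebesgue measure. If the coordinates are given sufficiently rapidly increasing weights, each $X_i$ lowers weighted degree, so the fields generate a nilpotent Lie algebra. A free nilpotent group on $d$ generators therefore acts, with $xe^y$ given by the time one flow of $\sum y_iX_i$.

Fix a large integer $k$, let $\delta$ be small, and put $\eta=\delta^{1/k}$. Call a polynomial \emph{flat} if it is divisible by $s^k(1-s)^k$. On bounded sets a flat polynomial is $O(\delta)$ when $s$ is within $O(\eta)$ of $0$ or $1$. Any finite list of moments $\int_0^1s^iP(s)\,ds$ of a flat polynomial can be prescribed, since the Gram matrix of the monomials for the weight $s^k(1-s)^k$ is invertible.

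We write directions as $\omega=(1,v)/\sqrt{1+|v|^2}$ with $v\in\R^{d-1}$. Primes denote the coordinates of $xe^{r\omega}$.

\begin{proof}[Proof of Proposition~\ref{sharp} for $d\ge3$]
Choose a flat $P$ whose moments of orders $0,1,2$ are $0,0,1$. On $\R\times\R^{d-1}\times\R$, with coordinates $(s,z,w)$, take
\[
X_1=\partial_s-P(s)|z|^2\partial_w,\qquad X_{i+1}=\partial_{z_i}\quad(1\le i<d).
\]
Then $s'=s+r(1+|v|^2)^{-1/2}$, $z'=z+(s'-s)v$, and
\[
w'=w-\int_s^{s'}P(t)\,|z+(t-s)v|^2\,dt.
\]
Suppose that $z$ and $v$ are bounded, $|s|\le\eta$ and $|s'-1|\lesssim\eta$. We can then replace the limits of integration by $0$ and $1$ with an error $O(\delta)$, and the moment conditions give
\[
w'=w-|v|^2+O(\delta).
\]
Put
\begin{align*}
E&=\{|s|\le\eta,\ |z|\le1,\ \tfrac14\le w\le\tfrac12\},\\
F&=\{|s-1|\le C\delta,\ |z|\le C,\ |w|\le C\delta\},
\end{align*}
with $C$ large. Then $|E|\simeq\delta^{1/k}$ and $|F|\simeq\delta^2$. For $x\in E$ let $r(x)=(1-s)\sqrt{1+w}$. If $|r-r(x)|\le\delta$ and $\big||v|^2-w\big|\le\delta$, then $s'=1+O(\delta)$ and $w'=O(\delta)$, so $xe^{r\omega}\in F$. These directions have measure comparable to $\delta$. Thus
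\begin{equation}\label{focus}
A_r\mathbf 1_F(x)\gtrsim\delta\qquad\text{for }x\in E,\ |r-r(x)|\le\delta.
\end{equation}
Use \eqref{slice} with radius $\sqrt2\,r(x)\in[1,2]$, and keep only $|t-\frac12|\le c\delta$ with $c$ small. This gives $\Ml(\mathbf 1_F,\mathbf 1_F)\gtrsim\delta^3$ on $E$. A bound for $\Ml$ would imply
\[
\delta^3\delta^{1/(kp)}\lesssim\delta^{2/p}.
\]
Letting $\delta\to0$, we find $p\ge\frac23-\frac1{3k}$. If $p<2/3$, this is false for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp} for $d=2$]
On $\R^4$, with coordinates $(s,z,a,w)$, take
\[
X_1=\partial_s-P(s)z\,\partial_a-Q(s,z,a)\,\partial_w,\qquad X_2=\partial_z.
\]
Here $P$ is flat, with moments of orders $0,1$ equal to $0,1$. To choose $Q$, put
\[
z(t)=z_0+tv,\qquad a(t)=a_0-\int_0^tP(s)z(s)\,ds,
\]
so that $a(1)=a_0-v$. The map $Q\mapsto\int_0^1Q(t,z(t),a(t))\,dt$ takes the flat polynomials onto all polynomials in $(z_0,v,a_0)$. Indeed, it takes $P_1(s)z^ja^l$ to
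\[
a_0^l\sum_{i=0}^j\binom ji z_0^{j-i}v^i\int_0^1t^iP_1(t)\,dt
\]
plus terms of lower degree in $a_0$, so surjectivity follows by prescribing moments and inducting on $l$. Let $L$ be the Taylor polynomial of degree $k$ of $a/(1+a^2)$ at zero. Choose a flat $Q$ with image $L(a_0)(z_0+v)$.

If $z,a,v$ are bounded, $|s|\le\eta$ and $|s'-1|\lesssim\eta$, flatness gives
\[
a'=a-v+O(\delta),\qquad s'-w'=\Delta(r,v)+O(\delta),
\]
where $s'=s+r(1+v^2)^{-1/2}$ and
\[
\Delta(r,v)=s+\frac r{\sqrt{1+v^2}}-w+L(a)\big(z+(1-s)v\big).
\]
Let $E$ be defined by
\[
|s|,|a|\le\eta,\qquad|z|\le1,\qquad\big|w-L(a)\big(z+(1-s)a\big)-1\big|\le\delta^{1/2},
\]
and let
\[
F=\{|s-1|\le C\delta^{1/2},\ |z|\le C,\ |a|\le C\delta^{1/2},\ |s-w|\le C\delta\}.
\]
Then $|E|\simeq\delta^{\frac12+\frac2k}$ and $|F|\simeq\delta^2$.

For $x\in E$ define $r(x)$ by $\Delta(r(x),a)=0$. Then $r(x)(1+a^2)^{-1/2}=1-s+O(\delta^{1/2})$, and hence
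\[
\partial_v\Delta(r(x),a)=(1-s)\Big(L(a)-\frac a{1+a^2}\Big)+O(\delta^{1/2})=O(\delta^{1/2}).
\]
If $|r-r(x)|\le\delta$ and $|v-a|\le\delta^{1/2}$, then $s'=1+O(\delta^{1/2})$, and Taylor's formula gives $\Delta(r,v)=O(\delta)$. So $xe^{r\omega}\in F$. It follows that $A_r\mathbf 1_F(x)\gtrsim\delta^{1/2}$ for $|r-r(x)|\le\delta$. As before, \eqref{slice} gives $\Ml(\mathbf 1_F,\mathbf 1_F)\gtrsim\delta^2$ on $E$. A bound for $\Ml$ would imply
\[
\delta^2\delta^{(\frac12+\frac2k)/p}\lesssim\delta^{2/p},
\]
that is, $p\ge\frac34-\frac1k$. If $p<3/4$, this is false for large $k$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{linear}]
Take the first example with $d-1$ generators, and denote its group by $G'$. Add a coordinate $y\in\R$ and the field $X_d=\partial_y$. This gives an action of $G'\times\R$. Let $f(x,y)=\mathbf 1_F(x)\mathbf 1_{[-\delta,\delta]}(y)$, so that $\|f\|_p\simeq\delta^{3/p}$.

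For $x\in E$ and $\frac12\le y\le1$, choose $r=\sqrt{r(x)^2+y^2}$. If $|y+rs|\le c\delta$ with $c$ small, then $|r\sqrt{1-s^2}-r(x)|\le\delta$. The formula $A_rf=R_ra$ from Section~\ref{sec:linear}, together with \eqref{focus}, gives $M_Sf(x,y)\gtrsim\delta^2$. Boundedness on $L^p$ would imply $\delta^2\delta^{1/(kp)}\lesssim\delta^{3/p}$, that is, $p\ge\frac32-\frac1{2k}$. If $p<3/2$, this is false for large $k$.
\end{proof}

\end{document}
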